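\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cF}{\mathcal F}
\newcommand{\bB}{\mathbf B}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[A positive rule for multiplicities]{A positive rule for multiplicities of points on Schubert varieties in symplectic and orthogonal Gra{\ss}mannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the multiplicity of every point on every Schubert variety in a symplectic or orthogonal Gra{\ss}mannian, maximal or not, and in a two-step flag variety. It holds in every characteristic. The rule counts pairs consisting of a sequence of signed words and a set of reflections. For ordinary Gra{\ss}mannians only the set of reflections remains, as in the rule conjectured by Kreiman and Lakshmibai and proved by Krattenthaler.
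\end{abstract}

\maketitle

\section{Introduction}

The \emph{multiplicity} is the most basic numerical invariant of a singular point. For Schubert varieties in the ordinary Gra{\ss}mannian it is well understood. Rosenthal and Zelevinsky \cite{RZ} expressed it as a determinant, and Kreiman and Lakshmibai \cite{KL} conjectured that it counts certain sets of reflections. Their conjecture was proved by Krattenthaler \cite[Theorem~1]{Kr}, and its refinement for the Hilbert function by Kodiyalam and Raghavan \cite{KR}. Counting rules were subsequently found for the Gra{\ss}mannians of \emph{maximal} isotropic subspaces \cite{GR,IN,RU}, and for vexillary Schubert varieties \cite{AIJK,LY}, whose singularities reduce to the previous ones. In all these cases a transversal slice is a cone whose dilations come from the maximal torus. Graham and Kreiman \cite{GK} studied points of this kind in general. To find positive rules beyond the known cases is a long-standing problem (see \cite[Sec.~5]{WY}).

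Here we solve this problem for all Gra{\ss}mannians of classical type. If the isotropic subspaces are not maximal, the local equations are in general inhomogeneous, and the tangent cone need not be reduced. Nevertheless, the multiplicity counts pairs $(P,S)$. The object $P$ is a sequence of elementary moves which clears the index of the Schubert variety of all letters whose absolute values do not occur in the index of the point, and $S$ is a set of reflections. In the symplectic case every pair counts once. In the orthogonal cases it counts with a power of $2$. The rule also covers all points of Schubert varieties in two-step flag varieties, and certain points of arbitrary Schubert varieties in varieties of isotropic flags.

The proof rests on restricting Schubert classes to smaller flag varieties. In type~A such restrictions were related to Pieri's rule by Bergeron and Sottile \cite{BS}, and Adeyemo and Sottile \cite{AS} expressed restrictions to Levi subgroups through Schubert structure constants. We need an explicit rule, and we obtain it from Sottile's Pieri rule \cite{So} and from the isotropic Kempf--Laksov varieties of Kazarian \cite{Ka} and Darondeau \cite{Da}. Proceeding in many small steps, each controlled by a dimension count, is in the spirit of Coskun's branching rules \cite{Co}.

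In Section~2 we introduce the moves and state the rule as Theorem~1. The proof occupies Section~3. In Section~4 we refine the rule to the bidegrees of the tangent cone and transfer it to two-step flag varieties. We do not determine the Hilbert series of the tangent cone; see Remark~(2) at the end.

\section{A combinatorial interpretation of multiplicities of points on Schubert varieties in isotropic Gra{\ss}mannians}

We work over an algebraically closed field of any characteristic. Let $I$ be a finite set of positive integers and $\pm I=I\cup(-I)$. Let $V_I$ be the vector space with basis $e_l$, $l\in\pm I$, to which a vector $e_0$ is added in type~B. The coordinates are denoted by $x_l$. In type~C we equip $V_I$ with the symplectic form $\langle\, ,\rangle=\sum_{l\in I}x_l\wedge x_{-l}$. In types D and B we use the quadratic forms
$$q=\sum_{l\in I}x_lx_{-l}\qquad\text{and}\qquad q=x_0^2+\sum_{l\in I}x_lx_{-l},$$
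respectively, and $\langle\, ,\rangle$ is the polar form of $q$. A subspace is \emph{isotropic} if the symplectic form, respectively $q$, vanishes on it. For an integer $a$, let $F_a$ be the span of the $e_l$ with $l\le a$. Let $\bB$ be the Borel subgroup of $Sp(V_I)$ or $SO(V_I)$ which fixes all $F_a$.

Fix $d$ with $1\le d\le\#I$, and let $\cF_I$ be the variety of flags $K_1\subset\dots\subset K_d$ of isotropic subspaces with $\dim K_i=i$. A \emph{word on $I$} is a sequence $w=w_1\dots w_d$ of letters from $\pm I$ with distinct absolute values. We write $|w|$ for the set of these absolute values, $\pos(w)$ for the number of positive letters, and $\inv(w)$ for the number of pairs $i<j$ with $w_i>w_j$. Throughout, $u\le w$ means that $u_i\le w_i$ for all $i$.

We identify $w$ with the flag in which $K_i$ is spanned by $e_{w_1},\dots,e_{w_i}$. These flags represent the $\bB$-orbits in $\cF_I$. The closure of the orbit of $w$ is the \emph{Schubert variety} $X(w)$. In types B and C its dimension is
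\begin{multline}\label{length}
\ell_I(w)=\sum_{i=1}^d\#\{l\in\pm I:l<w_i\}\\
-\#\{i<j:w_i<w_j\}-\#\{i<j:w_i+w_j>0\},
\end{multline}
and in type~D it is $\ell'_I(w)=\ell_I(w)-\pos(w)$.

The projection of $\cF_I$ to the Gra{\ss}mannian of isotropic $d$-planes is a locally trivial fibration with smooth fibres. The preimages of the Schubert varieties of the Gra{\ss}mannian are the $X(w)$ with $w$ decreasing. As multiplicities are constant on $\bB$-orbits, the multiplicities of all points on these Schubert varieties are therefore the numbers $\mult_\tau X(w)$ with $\tau$ and $w$ both decreasing. We shall only need to assume that $\tau$ is decreasing.

\smallskip
There are three kinds of \emph{moves} leading from a word $w$ on $I$ to a word $u$.
\begin{itemize}
\item[(M1)] An \emph{exchange at $\phi$}, where $\phi$ is an integer. The word $u$ can be reached from $w$ by a sequence, possibly empty, of transpositions of two letters $a<\phi\le b$. Each transposition must lower $\inv$ by exactly one, and no letter may play the role of $a$ twice. Only $u$ is recorded, not the sequence.
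\item[(M2)] A \emph{slide at $f$}, where $f\in I$. Here $u\le w$ is a word on $I\setminus\{f\}$ such that $\ell_I(w)-\ell_I(u)$ equals
$$\kappa_f(w,u):=\#\{(i,\phi):\phi\in\{f,-f\},\ u_i<\phi\le w_i\}.$$
After this move $I$ is replaced by $I\setminus\{f\}$.
\item[(M3)] A \emph{flip}. The word $u$ arises by negating some of the positive letters of $w$, possibly none, and $\ell'_I(u)=\ell'_I(w)$.
\end{itemize}
An \emph{$f$-step} consists of an exchange at $f$, an exchange at $-f$, and a slide at $f$, in this order. A \emph{$0$-step} consists of an exchange at $0$ followed by a flip. The intermediate words are part of the data.

Now let $w$ and $\tau$ be words on $[n]=\{1,\dots,n\}$, with $\tau$ decreasing. Put $J=|\tau|$, and let $f_1<\dots<f_m$ be the elements of $[n]\setminus J$. We define the \emph{reductions} $P$ of $w$, each of which ends in a word on $J$, and their \emph{weights}.

\smallskip
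\emph{Type C.} A reduction consists of an $f_1$-step, an $f_2$-step, \dots, an $f_m$-step, performed successively starting from $w$. Its weight is $1$.

\emph{Type B.} The same steps are followed by a $0$-step. The weight is $2^c$, where $c$ is the total number of sign changes in the $m$ slides.

\emph{Type D.} If $m=0$, there is only the empty reduction, which ends in $w$ and has weight $1$. Let $m>0$. Let $s_1$ interchange the letters $1$ and $-1$, and for $a\ge2$ let $s_a$ interchange $a-1$ with $a$ and $1-a$ with $-a$. As long as the word has a letter strictly between $0$ and $f_1$, apply $s_a$, where $a$ is the smallest such letter. This terminates in a word $w^\circ$, and gives $w=\rho w^\circ$ with $\rho=s_{a_1}\cdots s_{a_t}$. A reduction of $w$ is a type~B reduction of $w^\circ$ whose first exchange is trivial and whose last word $u^\circ$ satisfies
\begin{equation}\label{rho}
\ell'_J(\rho u^\circ)-\ell'_J(u^\circ)=\ell'_{[n]}(w)-\ell'_{[n]}(w^\circ).
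\end{equation}
By definition it ends in $\rho u^\circ$. Its weight is $2^c$, where $c$ is the total number of sign changes in all slides but the first.

\smallskip
It remains to describe the sets of reflections. For $i\le j$, the reflection $r_{ij}$ acts on words from the right, replacing $w_i$ by $-w_j$ and $w_j$ by $-w_i$. Let $R(\tau)$ be the set of those $r_{ij}$ for which $\tau_i+\tau_j<0$, where $i=j$ is allowed in type~C only. For a word $u$ on $J$, let $\mathcal S(u)$ be the collection of the sets $S\subseteq R(\tau)$ with the following properties.
\begin{itemize}
\item[(S1)] Applying the elements of $S$ to $\tau$, in lexicographically increasing order of $(i,j)$, produces $u$.
\item[(S2)] $\#S$ equals $\ell_J(u)-\ell_J(\tau)$ in type~C, and $\ell'_J(u)-\ell'_J(\tau)$ in types B and D.
\end{itemize}

\begin{theorem}
In each of the types B, C and D, let $w$ be any word on $[n]$, and let $\tau\in X(w)$ be a decreasing word. Then
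\begin{equation}\label{main}
\mult_\tau X(w)=\sum_{(P,S)}\wt(P),
\end{equation}
where $P$ runs over the reductions of $w$, and $S$ runs over $\mathcal S(u)$ for the word $u$ in which $P$ ends. In particular, \eqref{main} gives the multiplicity of every point on every Schubert variety in a symplectic or orthogonal Gra{\ss}mannian.
\end{theorem}

For an example in type~C, write $\bar a$ for $-a$, and take $n=4$, $w=41\bar2$ and $\tau=\bar2\bar3\bar4$. A reduction is a single $1$-step, and there are three of them:
\begin{align*}
&41\bar2\to41\bar2\to4\bar21\to4\bar2\bar3,\\
&41\bar2\to4\bar21\to4\bar21\to4\bar2\bar3,\\
&41\bar2\to4\bar21\to\bar241\to\bar24\bar3.
\end{align*}
Abbreviating $r_{ij}$ by $ij$, we have
\begin{align*}
\mathcal S(4\bar2\bar3)&=\big\{\{11,12,13\},\{12,13,22\},\{13,22,23\},\{13,23,33\}\big\},\\
\mathcal S(\bar24\bar3)&=\big\{\{22,23\},\{23,33\}\big\}.
\end{align*}
Thus the multiplicity is $4+4+2=10$.

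In type~B, take $n=3$, $w=31$ and $\tau=\bar2\bar3$. Only one reduction contributes. It slides $31$ to $3\bar2$, exchanges this to $\bar23$, and flips to $\tau$. The slide changes one sign, so the multiplicity is $2$.

\section{Proof of the theorem}

Let $V_0$ be the span of the $e_l$ with $l\in\pm J$, and let $Y$ be the variety of isotropic flags $K_1\subset\dots\subset K_d$ in $V_0$. Thus $Y$ is the variety $\cF_J$ of type~C in the symplectic case, and of type~D in both orthogonal cases. Let $G_0$ be $Sp(V_0)$ or $SO(V_0)$, acting trivially on the other basis vectors. Let $\bB_0\subseteq\bB$ be its Borel subgroup and $T$ its diagonal torus.

We compute in $T$-equivariant Chow rings \cite{Br,EG}. On each of our flag varieties put $y_i=c_1((K_i/K_{i-1})^*)$. The essential point is to expand classes with coefficients that are polynomials in $y=(y_1,\dots,y_d)$, rather than in the characters of $T$.

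\begin{claim}
The classes $[X(u)]$ of the Schubert varieties in $Y$ form a basis of $A_T^*(Y)$ over $\mathbb Z[y]$. If
\begin{equation}\label{gu}
[X(w)]\big|_Y=\sum_ug_u(y)\,[X(u)],
\end{equation}
then $\mult_\tau X(w)=\sum_ug_u(1,\dots,1)\cdot\#\mathcal S(u)$.
\end{claim}

\begin{claim}
The number $g_u(1,\dots,1)$ is the total weight of the reductions of $w$ which end in $u$.
\end{claim}

Together these two claims give Theorem~1.

\begin{proof}[Proof of Claim 1]
Let $M$ be the span of the basis vectors outside $V_0$. Then $Y\subseteq\cF_{[n]}$ is the zero scheme of the projection $K_d\to M$, and its normal bundle is $\Hom(K_d,M)$. Over a connected component $Y_0\cong G_0/\bB_0$ of $Y$, this bundle has the form $G_0\times^{\bB_0}\fm$ for a $\bB_0$-module $\fm$. Let $\Gm$ scale $\fm$, with equivariant parameter $h$. The group $\bB_0\times\bB_0\times\Gm$ acts on $G_0\times\fm$ by
$$(b,b',s)(g,x)=(bgb'^{-1},sb'x).$$
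Each of the two copies of $\bB_0$ acts freely. Dividing by one or the other gives
\begin{equation}\label{switch}
A^*_T(Y_0)[h]=A^*_{T\times\Gm}(G_0\times^{\bB_0}\fm)\cong A^*_{T\times\Gm}\big((\bB_0\backslash G_0)\times\fm\big).
\end{equation}
On the right-hand side, $y_1,\dots,y_d,h$ become the equivariant parameters, and the weights of $\fm$ are the $y_i+h$. The class $[X(u)]$ becomes $[\Omega_u\times\fm]$, where $\Omega_u$ runs through the Schubert varieties of $\bB_0\backslash G_0$. These classes form a basis over $\mathbb Z[y,h]$, which proves the first assertion. The dual basis, with respect to push-forward to $\fm$, is given by the opposite Schubert varieties $\Omega^u$.

Let $Y_0$ now be the component containing $\tau$, and let $C\subseteq G_0\times^{\bB_0}\fm$ be the normal cone of $X(w)\cap Y_0$ in $X(w)$. It is stable under $\bB_0\times\Gm$. Hence it corresponds to a pure-dimensional subscheme $C'$ of $(\bB_0\backslash G_0)\times\fm$ which is stable under $\bB_0\times\Gm$.

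Over the points of a Schubert cell all fibres of $C'$ are isomorphic, and $\Omega^u$ meets every Schubert cell properly. Therefore $C'$ meets $\Omega^u\times\fm$ properly. The product of their classes is thus a linear combination of the components of the intersection, and its push-forward is an integral linear combination of classes of torus-stable subvarieties of $\fm$. The class of such a subvariety is a polynomial in the weights of $\fm$, as one sees by degenerating it to a union of coordinate subspaces. So the coefficient of $[X(u)]$ in $[C]$ is a polynomial in $y_1+h,\dots,y_d+h$. For $h=0$ the class $[C]$ is $[X(w)]|_{Y_0}$, by the definition of the Gysin map. We conclude that
\begin{equation}\label{shift}
[C]=\sum_{u\in Y_0}g_u(y_1+h,\dots,y_d+h)\,[X(u)].
\end{equation}

Next we relate $C$ to the tangent cone. Let $\mathbb A$ be the set of isotropic flags in which $K_i$ is spanned by $v_1,\dots,v_i$, where
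\begin{equation}\label{chart}
v_i=e_{\tau_i}+\sum_{l\notin\pm J}x_{il}e_l+\sum_{j=1}^dz_{ij}e_{-\tau_j}.
\end{equation}
The isotropy conditions can be solved for the $z_{ij}$ with $i>j$ in type~C, and for those with $i\ge j$ in types B and D. Hence $\mathbb A$ is an affine space, whose coordinates are the $x_{il}$ and the remaining $z_{ij}$. The weights of $T$ in these directions are $y_i$ and $y_i+y_j$, where we keep the name $y_i$ for its restriction to $\tau$.

Let $U\subseteq G_0$ be generated by the root subgroups which add a multiple of $e_{\tau_j}$ to $e_{\tau_i}$, for $i<j$. The action identifies $U\times\mathbb A$ with a neighbourhood of $\tau$ in $\cF_{[n]}$. Since $\tau$ is decreasing, $U\subseteq\bB_0$. Thus $X(w)$ meets this neighbourhood in $U\times N$, with $N\subseteq\mathbb A$. Correspondingly, $C$ becomes $U\times C_N$, where $C_N$ is the normal cone of $N\cap\{x=0\}$ in $N$.

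The ideal of $N$ is $T$-stable, hence homogeneous for the grading $\deg x_{il}=1$, $\deg z_{ij}=2$. A monomial of degree $k$ in this grading, and of degree $a$ in the $x_{il}$, has ordinary degree $(k+a)/2$. So in a homogeneous element of the ideal, the terms of lowest ordinary degree are precisely those of lowest degree in the $x_{il}$. This shows that $C_N$ is the tangent cone of $N$ at the origin, and $\mult_\tau X(w)=\deg C_N$.

The restriction of \eqref{shift} to $\tau$ is the multidegree of $C_N$ for the weights $y_i+h$ and $y_i+y_j$. All these weights become $1$ on setting $y_1=\dots=y_d=h=\frac12$. Hence
$$\mult_\tau X(w)=\sum_ug_u(1,\dots,1)\cdot[X(u)]\big|_\tau(\tfrac12,\dots,\tfrac12).$$

The last factor is evaluated as in \cite{IN}. Let $w_0$ be the word of the dense cell of $Y_0$, and write $\tau=\sigma_1\cdots\sigma_kw_0$ with a minimal number of simple reflections of $G_0$. The formula of Andersen, Jantzen and Soergel \cite{AJS} and Billey \cite{Bi} states that $[X(u)]|_\tau$ is a sum over the reduced subwords of $\sigma_1\cdots\sigma_k$ which send $w_0$ to $u$. Each subword contributes the product, over its letters $\sigma_a$, of the weight at $\tau$ of the $T$-stable curve joining $\tau$ to $\sigma_1\cdots\widehat{\sigma_a}\cdots\sigma_kw_0$.

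If $r$ is the lexicographically first element of $R(\tau)$, then $\tau r$ is decreasing, it differs from $\tau$ by a simple reflection on the left, and $R(\tau r)=R(\tau)\setminus\{r\}$. Iterating, we obtain such an expression for $\tau$, whose letters correspond to the elements of $R(\tau)$ in lexicographic order. Deleting the letters of a set $S$ amounts to applying $S$ to $\tau$ as in (S1), and (S2) says that the remaining subword is reduced. Therefore
\begin{equation}\label{billey}
[X(u)]\big|_\tau=\sum_{S\in\mathcal S(u)}\ \prod_{r_{ij}\in R(\tau)\setminus S}(y_i+y_j).
\end{equation}
For $u\notin Y_0$ both sides vanish. At $y_1=\dots=y_d=\frac12$ we obtain $\#\mathcal S(u)$.
\end{proof}

For Claim~2 we pass from $V_{[n]}$ to $V_0$ through subspaces $V'\subset V_I$ of three kinds. In (a) and (c), $f$ is an element of $I\setminus J$.
\begin{itemize}
\item[(a)] $V_I$ has type B or C, and $V'=\{x_f=x_{-f}=0\}$ is the space $V_{I\setminus\{f\}}$ of the same type.
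\item[(b)] $V_I$ has type B, and $V'=\{x_0=0\}$ is the space $V_I$ of type~D.
\item[(c)] $V_I$ has type D, and $V'=\{x_f=x_{-f}\}$. With $e_0=e_f+e_{-f}$, this is the space $V_{I\setminus\{f\}}$ of type~B.
\end{itemize}
Let $\cF'\subset\cF_I$ be the variety of isotropic flags in $V'$.

\begin{claim}
Let $w$ be a word on $I$. In case \textup{(c)}, assume that $w$ has no letter strictly between $0$ and $f$. Then, modulo the ideal $(y_1-1,\dots,y_d-1)$,
$$[X(w)]\big|_{\cF'}\equiv\sum\varepsilon^{\pos(w)-\pos(u)}[X(u)].$$
The sum is over the $f$-steps from $w$ in case \textup{(a)}, over the $0$-steps in case \textup{(b)}, and over the $f$-steps with trivial first exchange in case \textup{(c)}. The word $u$ is the last word of the step. We have $\varepsilon=2$ in case \textup{(a)} for type~B, and $\varepsilon=1$ otherwise.
\end{claim}

Let us see why Claim~3 implies Claim~2. By Claim~1, the quotient of $A^*_T(Y)$ by the ideal $(y_1-1,\dots,y_d-1)$ is free abelian on the $[X(u)]$, and the coefficients of $[X(w)]|_Y$ in it are the $g_u(1,\dots,1)$. In types B and C it thus suffices to apply Claim~3 repeatedly.

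In type~D there is nothing to prove if $m=0$. If $m>0$, the same argument applies to $w^\circ$, beginning with case (c) for $f=f_1$. To return to $w$, note that $1,\dots,f_1-1$ lie in $J$. For $2\le a<f_1$, the element $s_a$ is therefore a simple reflection of both $G_0$ and $SO(V_{[n]})$. Let $D_a$ be the corresponding left divided difference operator \cite[Sec.~6]{Br}. It sends $[X(u)]$ to $[X(s_au)]$ if the latter variety has larger dimension, and to $0$ otherwise. It is push-forward followed by pull-back along a $\mathbb P^1$-bundle of Borel constructions, so it commutes with $G_0$-equivariant restrictions and with multiplication by the $y_i$. Let $D_1$ be induced by the isometry which interchanges $e_1$ and $e_{-1}$. It has the same commutation properties, and it sends $[X(u)]$ to $[X(s_1u)]$, preserving dimensions.

The operator $D_{a_1}\cdots D_{a_t}$ maps $[X(w^\circ)]$ to $[X(w)]$. On $Y$, it maps $[X(u^\circ)]$ to $[X(\rho u^\circ)]$ if \eqref{rho} holds, and to $0$ otherwise. This gives Claim~2 in type~D.

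\smallskip
The proof of Claim~3 is divided into four assertions, A1--A4. In all of them, $p$ is an \emph{increasing} word. Call an index $i$ \emph{free} if $p_i>0$ and $I\cap[1,p_i]\subseteq|p|$. For a set $E$ of indices, let $p^E$ arise from $p$ by negating the $p_i$ with $i\in E$.

\medskip
A1. \emph{Let $u\le p$ be words on $I$.}
\begin{itemize}
\item[(i)] \emph{If $u\ne p$, then $\ell_I(u)<\ell_I(p)$.}
\item[(ii)] \emph{We have $\ell'_I(u)\le\ell'_I(p)$, with equality if and only if $u=p^E$ for a set $E$ of free indices.}
\item[(iii)] \emph{If $f\in I\setminus|u|$, then $\ell_I(p)-\ell_I(u)\ge\kappa_f(p,u)$. In case of equality, every index $i$ with $u_i<-p_i<0$ is free.}
\end{itemize}

Put $L_i=\{l\in\pm I:u_i\le l<p_i\}$. Let $a$ be the number of indices with $u_i<p_i$, and $c$ the number of those with $u_i<0<p_i$. In set operations we identify a word with its set of letters.

Let $Q(u,p)$ be the number of all ordered pairs $(i,j)$ with $u_i+p_j>0$. This is symmetric in $u$ and $p$, and the last cardinality in \eqref{length} is $\frac12(Q(w,w)-\pos(w))$. Moreover,
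$$Q(p,p)-Q(u,p)=\sum_i\#(L_i\cap-p),\qquad Q(p,u)-Q(u,u)=\sum_i\#(L_i\cap-u).$$
Hence
$$2(\ell_I(p)-\ell_I(u))=c-2\inv(u)+\sum_i\big(2\,\#L_i-\#(L_i\cap-p)-\#(L_i\cap-u)\big).$$
If $j<i$ and $u_j>u_i$, then $u_i<u_j\le p_j<p_i$, so both $u_j$ and $p_j$ lie in $L_i$. In addition, a nonempty $L_i$ contains $u_i$. Therefore
\begin{equation}\label{invbound}
\inv(u)\le\sum_i\#(L_i\cap p),\qquad \inv(u)+a\le\sum_i\#(L_i\cap u),
\end{equation}
and we arrive at
\begin{equation}\label{key}
2(\ell_I(p)-\ell_I(u))\ge a+c+\sum_i\#(L_i\setminus\pm u)+\sum_i\#(L_i\setminus\pm p).
\end{equation}
This proves (i). Subtracting $2c$ and using $a\ge c$ gives the inequality in (ii).

Suppose that equality holds in (ii), and let $E=\{i:u_i<p_i\}$. Then $u_i<0<p_i$ and $L_i\subseteq\pm p$ for all $i\in E$, so these indices are free. Furthermore, equality in \eqref{invbound} shows that $p_j\in L_i$ implies $u_j>u_i$. For $i\in E$ this excludes $u_i=p_j$. Hence $u_i=-p_j$ for some $j$, and $j\in E$ because $u$ is a word. For $j<i$ in $E$ we have $p_j\in L_i$, so $u$ is decreasing on $E$. It follows that $u=p^E$. Conversely, let $u=p^E$ for a set $E$ of free indices. Then $a=c$ and both sums in \eqref{key} vanish. Equality holds in \eqref{invbound}, since for $i\in E$ the indices $j<i$ with $u_j>u_i$ are exactly those with $|p_j|<p_i$. This proves (ii).

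For (iii), write $\kappa=\kappa_f(p,u)$. An index contributes twice to $\kappa$ only if its letter changes sign, so $a+c\ge\kappa$. For each pair $(i,\phi)$ counted by $\kappa$ we have $\phi\in L_i\setminus\pm u$, unless $\phi=p_i$, which happens at most once. Thus \eqref{key} gives
$$2(\ell_I(p)-\ell_I(u))\ge2\kappa-1+\sum_i\#(L_i\setminus\pm p).$$
The inequality in (iii) follows by parity. In case of equality the last sum is at most $1$. If $u_i<-p_i<0$ and $i$ were not free, then $L_i\setminus\pm p$ would contain two opposite letters, which is impossible.

\smallskip
For later use we record what happens for arbitrary words. Write $u\sigma=u_{\sigma(1)}\dots u_{\sigma(d)}$ for $\sigma\in S_d$. By \eqref{length},
\begin{equation}\label{permute}
\ell_I(p\sigma)-\ell_I(u\sigma)\ge\ell_I(p)-\ell_I(u),
\end{equation}
with equality if and only if $\inv(u\sigma)=\inv(u)+\inv(\sigma)$. The same is true for $\ell'_I$. In particular, (i) also holds when the larger word is not increasing.

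In the next assertion the letters of $p$ need not lie in $\pm I$. Let $Z(p)\subseteq\cF_I$ be the subscheme defined by $K_i\subseteq F_{p_i}$ for all $i$. As a set, it is the union of the $X(u)$ with $u\le p$. Let $e(p)$ be the number of pairs with $p_i+p_j>0$, where $i<j$ in type~C and $i\le j$ in types B and D. Put
$$\Delta(p)=\sum_i(\dim F_{p_i}-i)-e(p).$$

\medskip
A2. \emph{Suppose that $\dim Z(p)\le\Delta(p)$. Then $Z(p)$ is empty or a local complete intersection of pure dimension $\Delta(p)$. A component $X(u)$ occurs in its fundamental cycle with coefficient $2^{\pos(u)-\nu}$ in type~C, and $2^{\pos(p)-\nu}$ in types B and D, where $\nu=\#\{i:|u_i|\le p_i\}$.}

\smallskip
Assume that $Z(p)$ is not empty. The variety $\mathcal K$ of all flags with $K_i\subseteq F_{p_i}$, isotropic or not, is a tower of projective bundles of dimension $\Delta(p)+e(p)$. Take a local frame $v_1,\dots,v_d$ adapted to the flag. The equation $\langle v_i,v_j\rangle=0$ holds automatically if $p_i+p_j<0$, and so does $q(v_i)=0$ if $p_i<0$. Hence $Z(p)$ is cut out locally by $e(p)$ equations, and the first statement follows.

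Let $X(u)$ be a component, with coefficient $\mu$. Consider the chart of $\mathcal K$ given by
$$v_i=e_{u_i}+\sum_{l\le p_i,\ l\ne u_1,\dots,u_i}c_{il}e_l.$$
Here we use the full diagonal torus of the isometry group, which acts on $e_l$ with weight $t_l$, where $t_{-l}=-t_l$ and $t_0=0$. The direction $c_{il}$ has weight $t_l-t_{u_i}$, and the equation for the pair $(i,j)$ has class $-t_{u_i}-t_{u_j}$.

A one-parameter subgroup with $t_{u_1}<\dots<t_{u_d}<0$, and $t_l=0$ for $l\notin\pm u$, contracts the chart to $u$. So every component of $Z(p)$ which meets the chart contains $u$. Being a Schubert variety, it then contains $X(u)$, and hence equals $X(u)$. Since $X(u)$ is smooth at $u$, comparing equivariant classes in the chart gives
$$\mu\prod_{c_{il}}(t_l-t_{u_i})=\prod_{\text{equations}}(-t_{u_i}-t_{u_j})\cdot\prod_\alpha\alpha,$$
where $\alpha$ runs over the weights of the tangent space of $X(u)$ at $u$, which are roots.

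Every linear factor here is primitive, or twice a primitive form. The second possibility occurs $\nu$ times on the left, namely for $l=-u_i$. In type~C it occurs for no equation, and for the $\pos(u)$ roots $\alpha=-2t_{u_i}$ with $u_i>0$. In types B and D it occurs for no root, and for the $\pos(p)$ equations with $i=j$. Gau{\ss}'s lemma now gives the value of $\mu$.

\medskip
A3. \emph{Let $w=p$ in Claim~3, and put $\omega_\phi=\prod_{i:\,p_i<\phi}y_i$. Let $\gamma$ be $\omega_f\omega_{-f}$, $\omega_0$ or $\omega_{-f}$ in the cases \textup{(a)}, \textup{(b)} or \textup{(c)}, respectively. Then}
\begin{equation}\label{increasing}
[X(p)]\big|_{\cF'}=\gamma\sum_u\varepsilon^{\pos(p)-\pos(u)}[X(u)],
\end{equation}
\emph{where $u$ runs over the slides of $p$ at $f$ in cases \textup{(a)} and \textup{(c)}, and over the flips of $p$ in case \textup{(b)}.}

\smallskip
Since $p$ is now a word on $I$, we have $\Delta(p)=\dim X(p)$. By A1 and A2, $Z(p)$ is a local complete intersection, and
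\begin{equation}\label{Zp}
[Z(p)]=\begin{cases}[X(p)]&\text{in types B and C,}\\ \sum_E[X(p^E)]&\text{in type D,}\end{cases}
\end{equation}
where $E$ runs over the sets of free indices.

Let $Z'(p)$ and $\Delta'(p)$ be defined like $Z(p)$ and $\Delta(p)$, but for the space $V'$. In all three cases, $F_{p_i}\cap V'$ is the subspace $F_{p_i}$ of $V'$. (In case (c) this is where the hypothesis on the letters enters.) Hence $Z'(p)=Z(p)\cap\cF'$ as schemes. In cases (a) and (c), a Schubert variety $X(u)\subseteq Z'(p)$ satisfies
$$\Delta'(p)-\dim X(u)=\ell_I(p)-\ell_I(u)-\kappa_f(p,u),$$
and in case (b) this difference is $\ell'_I(p)-\ell'_I(u)$. By A1, assertion A2 applies to $Z'(p)$, and the components of $Z'(p)$ are indexed by the slides, respectively the flips, of $p$.

In case (b) all coefficients in $[Z'(p)]$ are $1$, by \eqref{Zp}. In type~C the coefficient $2^{\pos(u)-\nu}$ is an integer, while $\nu\ge\pos(u)$. So it equals $1$, and $\nu=\pos(u)$. In other words, every slide $u$ of $p$ satisfies
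\begin{equation}\label{far}
u_i<-p_i\quad\text{whenever}\quad u_i<0<p_i.
\end{equation}
This is a statement about words, so we may use it in the other types as well. It shows that if $V'$ has type~B, the coefficient of $[X(u)]$ in $[Z'(p)]$ is $2^{\pos(p)-\pos(u)}$.

The linear forms defining $V'$ give a section of $K_d^*\oplus K_d^*$, or of $K_d^*$, whose zero scheme is $\cF'$. On $Z(p)$ the form $x_\phi$ vanishes on $K_r$, where $r=\#\{i:p_i<\phi\}$. The same holds for $x_f-x_{-f}$, with $\phi=-f$. So on $Z(p)$ the section takes values in a subbundle, which is a sum of bundles $(K_d/K_r)^*$. This subbundle has rank $\Delta(p)-\Delta'(p)$, and the quotient has top Chern class $\gamma$.

We apply the excess intersection formula and the properties of localised top Chern classes \cite[Theorem~6.3, Proposition~14.1]{Fu}. As the zero scheme has the expected codimension, they give, for each component $X$ of $Z(p)$,
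$$[X]\big|_{\cF'}=\gamma\cdot\zeta(X),$$
where $\zeta(X)$ is a sum of all components of $X\cap\cF'$ with positive integer coefficients. As $Z(p)$ is Cohen--Macaulay and generically reduced, they also give the equality of cycles
\begin{equation}\label{sum}
\sum_X\zeta(X)=[Z'(p)].
\end{equation}
In cases (a) and (b) the only component is $X(p)$, and \eqref{increasing} follows.

In case (c) we must show that each slide $u$ has coefficient $1$ in $\zeta(X(p))$. Let $H=\{i:u_i<0<p_i\}$. By \eqref{far} and A1(iii), all indices in $H$ are free. It suffices to prove that
\begin{equation}\label{contains}
u\in X(p^E)\quad\text{for every }E\subseteq H.
\end{equation}
Indeed, $X(u)\subseteq\cF'$ is the only component of $Z'(p)$ through the point $u$. So \eqref{contains} shows that it occurs in each of the $2^{\#H}$ cycles $\zeta(X(p^E))$. Its total coefficient in \eqref{sum} is $2^{\#H}$. Hence it occurs exactly once in each of them, in particular for $E=\emptyset$.

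To prove \eqref{contains}, consider the indices $i$ with $u_i\ne p_i$. By \eqref{far}, they satisfy $u_i<p^E_i$. Draw an arrow $i\to j$ between such indices if $|u_i|=|p_j|$. The resulting graph is a disjoint union of paths and cycles. If there were a cycle, then restoring the letters of $p$ on it would give a word $u^*\ne u$ on $I\setminus\{f\}$ with $u\le u^*\le p$. By A1(i) and \eqref{permute}, the variety $X(u^*)\subseteq Z'(p)$ would have larger dimension than the component $X(u)$. So there are only paths.

We can therefore transform $p^E$ into $u$ one letter at a time, working backwards along each path. Each time, a letter $b$ is replaced by a letter $a<b$ whose absolute value does not occur in the current word. The root subgroup of $\bB$ which adds multiples of $e_a$ to $e_b$ shows that the new word lies in the closure of the $\bB$-orbit of the old one. This proves \eqref{contains}, and with it A3.

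\medskip
A4. \emph{Claim~3 holds for every word $w$.}

\smallskip
For $1\le i<d$, let $\partial_i$ be push-forward followed by pull-back along the $\mathbb P^1$-bundle which forgets $K_i$. These operators commute with restriction to $\cF'$ and satisfy the nil-Coxeter relations, so they define operators $\partial_v$ for $v\in S_d$. On polynomials in $y$ they are the usual divided differences, and they obey the Leibniz rule. Furthermore, $\partial_{\sigma^{-1}}[X(u)]$ equals $[X(u\sigma)]$ if $\inv(u\sigma)=\inv(u)+\inv(\sigma)$, and $0$ otherwise. Writing $w=p\sigma$ with $p$ increasing, we thus obtain $[X(w)]|_{\cF'}$ by applying $\partial_{\sigma^{-1}}$ to \eqref{increasing}.

The Leibniz rule gives polynomials $\gamma_\pi(y)$ such that
\begin{equation}\label{leibniz}
\partial_{\sigma^{-1}}(\gamma\,\alpha)=\sum_{\pi\in S_d}\gamma_\pi(y)\,\partial_{\pi^{-1}}\alpha
\end{equation}
for all classes $\alpha$, and also for all polynomials $\alpha$. Put $y_i=1+\eta_i$, take for $\alpha$ the Schubert polynomial $\mathfrak S_{\pi^{-1}}(\eta)$, and evaluate at $\eta=0$. This shows that $\gamma_\pi(1,\dots,1)$ is the coefficient of $\mathfrak S_{\sigma^{-1}}(\eta)$ in $\gamma\,\mathfrak S_{\pi^{-1}}(\eta)$.

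With $r=\#\{i:p_i<\phi\}$, the factor $\omega_\phi$ is the sum of all elementary symmetric polynomials in $\eta_1,\dots,\eta_r$. By Sottile's Pieri rule \cite[Theorem~1]{So}, the product of $\mathfrak S_v$ with the $k$-th of these is the sum of the $\mathfrak S_{v'}$, each taken once, for which
$$v'=v\,(a_1\,b_1)\cdots(a_k\,b_k)$$
with $a_s\le r<b_s$, with distinct $a_1,\dots,a_k$, and with each transposition raising the length by one. Passing to inverses, we see that $\gamma_\pi(1,\dots,1)$ is the number of ways to go from $w=p\sigma$ to $p\pi$ by the exchanges prescribed in Claim~3, one for each factor $\omega_\phi$ of $\gamma$.

Finally, by \eqref{permute} and A1, the word $u\pi$ is a slide of $p\pi$ if and only if $u$ is a slide of $p$ and $\inv(u\pi)=\inv(u)+\inv(\pi)$. The same holds for flips. Hence $\partial_{\pi^{-1}}$ turns the sum in \eqref{increasing} into the corresponding sum over the slides, or flips, of $p\pi$. Substituting this in \eqref{leibniz} gives Claim~3. The proof of Theorem~1 is complete. \qed

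\section{The bidegrees of the tangent cone, and two-step flag varieties}

The proof yields more than the total count. Up to a factor which is an affine space, the tangent cone of $X(w)$ at $\tau$ is the cone $C_N$ of Section~3. Its ideal is homogeneous in the $x_{il}$ and in the $z_{ij}$ separately. The corresponding bidegrees are obtained by keeping track of the size of $S$.

\begin{theorem}
In the situation of Theorem~1, let $k$ be the codimension of $X(w)$. Give the coordinates $x_{il}$ the weight $\alpha$ and the coordinates $z_{ij}$ the weight $\beta$. Then the multidegree of the tangent cone is
$$\sum_{(P,S)}\wt(P)\,\alpha^{k-\#(R(\tau)\setminus S)}\beta^{\#(R(\tau)\setminus S)},$$
summed over the same pairs as in \eqref{main}.
\end{theorem}

\begin{proof}
Restrict \eqref{shift} to $\tau$, and put $y_i=\beta/2$ and $h=\alpha-\beta/2$. For $S\in\mathcal S(u)$, the polynomial $g_u$ is homogeneous of degree $k-\#(R(\tau)\setminus S)$. The result follows from \eqref{billey} and Claim~2.
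\end{proof}

Now consider the variety $Fl(a,b;\Lambda)$ of pairs $W'\subseteq W''$ of subspaces of dimensions $a\le b$ in a space $\Lambda$ with basis $\epsilon_1,\dots,\epsilon_n$. We assume that it is not a point. A sequence $\mathbf i\in\{1,2,3\}^n$ with $a$ ones and $n-b$ threes determines a pair, in which $W'$ is spanned by the $\epsilon_k$ with $i_k=1$, and $W''$ by those with $i_k\le2$. The closure of its orbit under the upper triangular matrices is the Schubert variety $X_{\mathbf i}$. Let $w(\mathbf i)$ be the decreasing word on $[n]$ which has the letter $k-n-1$ whenever $i_k=1$, and the letter $n+1-k$ whenever $i_k=3$.

\begin{theorem}
If $\mathbf j\in X_{\mathbf i}$, then $\mult_{\mathbf j}X_{\mathbf i}$ is the number of pairs $(P,S)$ of type~C for $w=w(\mathbf i)$ and $\tau=w(\mathbf j)$.
\end{theorem}

\begin{proof}
Identify $\Lambda$ with the Lagrangian subspace $F_{-1}\subset V_{[n]}$ by $\epsilon_k=e_{k-n-1}$. Put $d=a+n-b$, and let $\mathcal O$ be the variety of isotropic $d$-planes $K$ with $\dim(K\cap\Lambda)=a$. Consider the map
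$$\mathcal O\to Fl(a,b;\Lambda),\qquad K\mapsto(K\cap\Lambda,\,K^\perp\cap\Lambda).$$
Write $V_{[n]}=\Lambda\oplus\Lambda^*$. A point of the fibre over $(W',W'')$ is the graph of a linear map $(\Lambda/W'')^*\to\Lambda/W'$ which induces a symmetric bilinear form on $(\Lambda/W'')^*$. So our map is a vector bundle.

Every such linear map is induced by a symmetric form on $\Lambda^*$. Hence the unipotent radical of the stabiliser of $\Lambda$, which lies in $\bB$, acts transitively on the fibres. The preimage of the cell of $\mathbf i$ is therefore the cell of $w(\mathbf i)$ in the symplectic Gra{\ss}mannian. Since $\mathcal O$ is open in its closure, the preimage of $X_{\mathbf i}$ is an open subset of the corresponding Schubert variety. Thus $\mult_{\mathbf j}X_{\mathbf i}=\mult_\tau X(w)$, and Theorem~1 applies.
\end{proof}

\noindent\emph{Remarks.} (1) For $a=b$, Theorem~3 concerns the ordinary Gra{\ss}mannian. Then $d=n$, the only reduction is the empty one, and the multiplicity is the number of sets of reflections in $\mathcal S(w)$. These are the complements of reduced subwords, and they correspond to the families of nonintersecting lattice paths of \cite{Kr} (see \cite{IN,Kre}). In this sense \cite[Theorem~1]{Kr} is the case of our rule in which no moves are needed.

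(2) We have not obtained an analogue of the Hilbert series formulas of \cite{KR,Kr}. In the ordinary Gra{\ss}mannian they come from a squarefree initial ideal of the tangent cone, and in the orthogonal case no such ideal need exist. In the type~B example of Section~2, the variety $N$ is the hypersurface $z_{11}z_{22}=z_{12}z_{21}$. Let $\xi_i$ denote the component in $M$ of the vector \eqref{chart}. After solving the isotropy conditions, the equation reads
$$z_{12}^2+\langle\xi_1,\xi_2\rangle z_{12}+q(\xi_1)q(\xi_2)=0,$$
so the tangent cone is the double hyperplane $z_{12}^2=0$. A combinatorial formula for the Hilbert series in the generality of Theorem~1 remains to be found.

\end{document}
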